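\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[Domains and densities admitting a P\'olya--Szeg\H{o} principle]{Domains and densities\\ admitting a P\'olya--Szeg\H{o} principle}
\author{Claude}
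\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let functions on a domain \(X\subset\R^N\), carrying a continuous positive density, be rearranged along the superlevel sets of a measurable function \(f\).
We assume only that this does not increase the \(L^p\) norm of the gradient, for one \(p\in(1,\infty)\).
We prove that the measure is then a product, and that the superlevel sets are half-spaces in a cylinder, concentric balls in a truncated cone, or the outer regions of a family of parallel, locally convex hypersurfaces.
Only the first case allows a finite measure.
The result holds on every convex set, every \(C^1\) domain and every planar Lipschitz domain, and on every Lipschitz domain if the density is bounded on bounded sets.
For convex sets and in the plane, every geometry in the resulting list occurs.
\end{abstract}

\maketitle

\section{Introduction}

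Let \(X\subset\R^N\), \(N\ge2\), be open and connected, and let \(\mu=e^W\mathcal{L}^N\), with \(W\) continuous on \(X\).
Given a function \(f\) on \(X\), the Talenti symmetrization \(u^\sharp\) of \(u\) is obtained by replacing each superlevel set of \(|u|\) with the superlevel set of \(f\) of equal measure.
Talenti~\cite{Tal97} established the P\'olya--Szeg\H{o} inequality
\begin{equation}\label{eq:PS}
\int_X|\nabla u^\sharp|^p\dd\mu\le\int_X|\nabla u|^p\dd\mu
\end{equation}
for smooth nondegenerate \(f\) with isoperimetric superlevel sets, connected level sets and straight lines of steepest ascent; see also~\cite{BS26a}.
Bartoli and Saracco~\cite{BS26b} recently showed that, for convex \(X\), these hypotheses leave only three shapes for the superlevel sets: half-spaces, balls, and complements of tubes around an affine subspace.
They also found further shapes in the exterior of a convex body.

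Their theorem classifies the solutions of a set of \emph{sufficient} conditions for~\eqref{eq:PS}.
It does not exclude that other rearrangements satisfy the inequality, and it does not describe the admissible domains and measures, nor the nonconvex case.
We address these questions starting from the inequality alone.

We say that \((\mathrm{PS}_p)\) holds if~\eqref{eq:PS} is true for all bounded Sobolev functions with \(\mu(\{u\ne0\})<\infty\).
On \(f\) we require only condition~\ref{hp:N} of Section~\ref{sec:setting}, which makes \(u^\sharp\) well defined.
In place of convexity we use a condition~\ref{hp:H}, also stated in Section~\ref{sec:setting}.
It is satisfied in each of the following cases:
\begin{itemize}
\item \(X\) is convex, or \(\partial X\) is of class \(C^1\), and \(W\) is arbitrary;
\item \(X\) is a Lipschitz domain in the plane, and \(W\) is arbitrary;
\item \(X\) is a Lipschitz domain in \(\R^N\), and \(W\) is bounded above on bounded sets.
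\end{itemize}

\begin{mainthm}
Assume~\ref{hp:H}, let \(f\) be a measurable function satisfying~\ref{hp:N}, and suppose that \((\mathrm{PS}_p)\) holds for one \(p\in(1,\infty)\).
Then the superlevel sets of \(f\) are, up to null sets, those of a function \(\varphi\), and after a rigid motion one of the following holds, for some continuous positive functions \(a\) and \(\alpha\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(X=\omega\times\R\) for a domain \(\omega\subset\R^{N-1}\), \(\varphi(x)=x_N\), and \(e^{W(x)}=a(x')\alpha(x_N)\).
\item \(X=C\cap B_R(0)\) for an open cone \(C\), possibly \(\R^N\), and some \(R\in(0,\infty]\). Here \(\varphi(x)=-|x|\) and \(e^{W(x)}=a(x/|x|)\alpha(|x|)\), and \(C\cap\mathbb{S}^{N-1}\) has intrinsic diameter at most \(\pi\).
\item There is a connected \(C^{1,1}_{\mathrm{loc}}\) hypersurface \(M\), with unit normal \(\n\) and continuous principal curvatures \(\kappa_i\ge0\), such that \(P(x,s)=x+(s-1)\n(x)\) is a locally bi-Lipschitz homeomorphism of \(M\times(0,\infty)\) onto \(X\). Here
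\[
\varphi(P(x,s))=s,\qquad e^{W(P(x,s))}=\frac{a(x)\,\alpha(s)}{\prod_i\bigl(1+(s-1)\kappa_i(x)\bigr)}.
\]
\end{enumerate}
If \(\mu(X)<\infty\), then \textup{(a)} holds, and \(\alpha\) can be taken even.

Conversely, for every pair \((X,\varphi)\) as in \textup{(a)}, as in \textup{(c)}, or as in \textup{(b)} with \(C\) convex, there is a continuous \(W\) such that the symmetrization along \(\varphi\) satisfies \((\mathrm{PS}_p)\) for all \(p\in[1,\infty)\).
In \textup{(a)} with \(\omega\) convex, \(\mu\) can be taken finite.
\end{mainthm}

In (c), the \(\kappa_i\) are the ordered eigenvalues of \(\mathrm{d}\n\), and their continuity is understood after a change on a null set.
In the plane, the diameter bound in (b) says that \(C\) is convex.
The classification of the geometries is therefore complete for planar Lipschitz domains.
It is also complete for convex sets in any dimension, where it takes the following form.

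\begin{maincor}
Let \(X\) be convex, let \(p\in(1,\infty)\), and let a nested family of subsets of \(X\) be given.
There is a continuous \(W\) for which the rearrangement along this family satisfies \((\mathrm{PS}_p)\) if and only if, up to a rigid motion and null sets, \(X\) and the family are one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(X=\omega\times\R\), with the sets \(\{x_N>s\}\);
\item \(X=C\cap B_R(0)\), \(R\in(0,\infty]\), with the sets \(\{|x|<r\}\);
\item \(X=C\times\omega\subset\R^n\times\R^{N-n}\), where \(1\le n\le N\) and \(C\ne\R^n\), with the sets \(\{(y,z):|y|>r\}\).
\end{enumerate}
Here \(C\) is an open convex cone and \(\omega\) is an open convex set.
The measure can be taken finite in case \textup{(a)}, and only in that case.
\end{maincor}

Talenti's hypotheses imply \((\mathrm{PS}_p)\), see Remark~\ref{rem:talenti}.
Thus the Corollary, together with Lemma~\ref{lem:extremal}, contains the main theorem of~\cite{BS26b}.
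It removes all of Talenti's hypotheses from that theorem, and it determines \(X\).
The Main Theorem also shows that a finite measure can satisfy \((\mathrm{PS}_p)\) only on an infinite cylinder, and that on \(\R^N\) the density must be radial or split off a linear factor.
The exponent \(p=1\) has to be excluded, see Remark~\ref{rem:sharp}.

Among earlier necessary conditions, Brock, Chiacchio and Mercaldo~\cite{BCM12,BCM16} constrained smooth densities for which balls in a cone, or half-spaces in a cylinder, are isoperimetric.
The product structure above extends this kind of result; here the geometry is not given in advance.
Van Schaftingen~\cite{VS14} characterized P\'olya--Szeg\H{o} inequalities by capacity inequalities, and Bianchi, Gardner, Gronchi and Kiderlen~\cite{BGGK24} proved them for smoothing rearrangements of the Lebesgue measure.

Three questions are not settled here.
We do not treat non-Lipschitz domains, nor, for \(N\ge3\), densities blowing up along a reentrant edge.
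We do not decide which nonconvex cones occur in (b) for \(N\ge3\); balls are known to be isoperimetric in some of them~\cite{BF17}.
Finally, the product form of \(\mu\) is necessary but not sufficient, and we do not characterize the admissible factors \(a\) and \(\alpha\).

\subsection*{Outline of the paper and strategy of the proof}
Section~\ref{sec:setting} fixes the assumptions.
In Section~\ref{sec:eikonal} we use that, by~\eqref{eq:PS}, a symmetric function minimizes the energy among its rearrangements.
Comparing the first variations at different symmetric functions gives a function \(\varphi\) with \(|\nabla\varphi|=1\), together with a conservation law for the flux of \(\mu\) along \(\nabla\varphi\).
In Section~\ref{sec:lines} we deduce that the level sets have continuous principal curvatures, and we use the conservation law to show that no line of steepest ascent leaves \(X\) prematurely.
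Section~\ref{sec:class} contains the classification, and Section~\ref{sec:examples} the converse.

The use of a comparison principle to control parallel sets, extremal sets and the symmetry of the profile (Lemmas~\ref{lem:parallel} and~\ref{lem:extremal}) is adapted from~\cite[Sect.~4]{BS26b}.
There the principle comes from the isoperimetric hypothesis, whereas we derive it from~\eqref{eq:PS}.

\section{Setting and preliminaries}\label{sec:setting}

\subsection{Assumptions}
We write \(m_0=\mu(X)\in(0,\infty]\) and \(\Phi_f(t)=\mu(\{f>t\})\), where \(f\colon X\to\R\) is measurable.
\begin{enumerate}[label=\textup{(N)},ref=\textup{(N)}]
\item\label{hp:N} The level sets of \(f\) are negligible, and \(\Phi_f(t)<\infty\) for all \(t>\operatorname{ess\,inf}f\).
\end{enumerate}
Then \(\sigma=\Phi_f\circ f\) pushes \(\mu\) forward to the Lebesgue measure on \((0,m_0)\), and the superlevel sets of \(f\) are, up to null sets, the sets \(E_m=\{\sigma<m\}\).
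Any nested family that exhausts \(X\) and contains one set of each measure in \((0,m_0)\) arises in this way.
The symmetrization is
\[
u^\sharp=u^*\circ\sigma,\qquad u^*(m)=\inf\{t\ge0:\mu(\{|u|>t\})\le m\}.
\]
Let \(\cE(u)=\int_X|\nabla u|^p\dd\mu\), and let \(\cS_p\) be the space of bounded \(u\in W^{1,1}_{\mathrm{loc}}(X)\) with \(\mu(\{u\ne0\})<\infty\) and \(\cE(u)<\infty\).
The principle under study is
\begin{equation}\tag{\(\mathrm{PS}_p\)}
u^\sharp\in\cS_p\quad\text{and}\quad\cE(u^\sharp)\le\cE(u)\qquad\text{for all }u\in\cS_p.
\end{equation}

We denote by \(d_X\) the intrinsic distance of \(X\).
We call \(X\) a \emph{Lipschitz domain} if near each boundary point it is the epigraph of a Lipschitz function in suitable coordinates; it need not be bounded.
In that case \(X\) is the interior of \(\overline X\), and \(d_X\) extends to \(\overline X\).
The extension is locally comparable to the Euclidean distance and makes \(\overline X\) a proper geodesic space.
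A point \(z\in\partial X\) is \emph{reentrant} unless
\begin{equation}\label{eq:nonreentrant}
d_X(x,y)=|x-y|+o(|x-z|+|y-z|)\qquad\text{as }x,y\to z.
\end{equation}
\begin{enumerate}[label=\textup{(H)},ref=\textup{(H)}]
\item\label{hp:H} \(X\) is a Lipschitz domain, and \(\cH^1(S)=0\), where \(S\) is the set of reentrant points \(z\) at which \(\limsup_{x\to z}|x-z|e^{W(x)}>0\).
\end{enumerate}
Convex sets have no reentrant points.
Moreover,~\eqref{eq:nonreentrant} holds wherever the Lipschitz graph is differentiable, since a segment of the relevant size can then be moved into \(X\) by a translation of lower order.
By Rademacher's theorem, this covers \(\cH^{N-1}\)-almost every boundary point.
Hence~\ref{hp:H} holds in all the cases listed in the introduction.

\subsection{Known results}
We shall need Talenti's argument in the following form, and we include the short proof.

\begin{lemma}[A sufficient condition]\label{lem:suff}
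Let \(\varphi\) be locally Lipschitz on \(X\), with \(|\nabla\varphi|=1\) a.e.
Assume that \(\varphi\) pushes \(\mu\) forward to \(\rho(s)\dd s\) on an interval \((s_-,s_+)\), with \(\rho\) continuous and positive, and that \(V(s)=\int_s^{s_+}\rho\) is finite.
Let \(I=\rho\circ V^{-1}\) on \((0,m_0)\), and \(I(0)=I(m_0)=0\).
If
\begin{equation}\label{eq:iso}
\int_X|\nabla u|\dd\mu\ge\int_0^\infty I\bigl(\mu(\{u>t\})\bigr)\dd t\qquad\text{for all nonnegative }u\in\cS_1,
\end{equation}
then the symmetrization along \(\varphi\) satisfies \((\mathrm{PS}_p)\) for all \(p\in[1,\infty)\).
\end{lemma}

\begin{proof}
We may assume \(u\ge0\).
Let \(k=u^*\) and \(0<m<m'<m_0\).
The set \(A=\{k(m')<u<k(m)\}\) has measure at most \(m'-m\).
Applying~\eqref{eq:iso} to the truncation of \(u\) between \(k(m')\) and \(k(m)\) gives
\[
\bigl(k(m)-k(m')\bigr)\min_{[m,m']}I\le\int_A|\nabla u|\dd\mu\le(m'-m)^{1-1/p}\Bigl(\int_A|\nabla u|^p\dd\mu\Bigr)^{1/p}.
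\]
Disjoint intervals give disjoint sets \(A\), so \(k\) is locally absolutely continuous.
Also, \(|k'|^pI^p\) is bounded a.e.\ by the derivative of the monotone function \(m\mapsto\int_{\{u>k(m)\}}|\nabla u|^p\dd\mu\).
Thus \(g=k\circ V\) satisfies \(\int|g'|^p\rho=\int|k'|^pI^p\le\cE(u)\).
Approximating \(g\) by truncating \(g'\), we get \(u^\sharp=g(\varphi)\in\cS_p\) and \(\cE(u^\sharp)=\int|g'|^p\rho\).
\end{proof}

\begin{remark}[Talenti's hypotheses]\label{rem:talenti}
Let \(f\) satisfy (N1)--(N3) and (T1)--(T4) of~\cite{BS26b}.
Since the lines of steepest ascent are straight, \(\nabla|\nabla f|\) is parallel to \(\nabla f\).
The level sets being connected, \(|\nabla f|=g(f)\) on \(\{0<f<1\}\) for a continuous \(g>0\), as in~\cite[Thm.~4.1]{BS26a}.
Let \(\varphi=G(f)\), where \(G'=1/g\).
By the coarea formula, \(\rho(s)\) is the weighted perimeter of \(\{\varphi>s\}\), and the isoperimetric hypotheses (T1) and (T2) give~\eqref{eq:iso}.
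So \((\mathrm{PS}_p)\) holds.
\end{remark}

\section{Distance representation of the rearrangement}\label{sec:eikonal}

In this section \(X\) is any open connected set.
We assume~\ref{hp:N} and \((\mathrm{PS}_p)\) for a fixed \(p\in(1,\infty)\).

\begin{lemma}[Reduction to one variable]\label{lem:1d}
If \(h\) is Lipschitz on \((0,m_0)\), constant near \(0\) and zero near \(m_0\), then \(h(\sigma)\in\cS_p\).
In particular, \(\nabla\sigma\) is defined a.e.\ through the truncations of \(\sigma\).
There is a Borel function \(I>0\) on \((0,m_0)\), with \(I\) and \(1/I\) locally bounded, such that
\begin{equation}\label{eq:I}
\int_X\psi(\sigma)|\nabla\sigma|^p\dd\mu=\int_0^{m_0}\psi I^p\dd m\qquad\text{for all Borel }\psi\ge0.
\end{equation}
For \(u\in\cS_p\), the function \(u^*\) is locally absolutely continuous on \((0,m_0)\), and \(\nabla u^\sharp=(u^*)'(\sigma)\nabla\sigma\) a.e.
\end{lemma}

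\begin{proof}
\textit{Step 1: Regularity of \(\sigma\).}
Fix \(m\in(0,m_0)\).
By Vitali's covering theorem and a shrinking of the radii, there is a finite union \(\Omega\) of balls with disjoint closures in \(X\) such that \(\mu(\Omega)=m\).
Let \(d\) be the signed distance from \(\partial\Omega\), negative in \(\Omega\).
For small \(\delta\), the function \(\Theta(t)=\mu(\{d<t\})\) is \(C^1\) on \([-\delta,\delta]\), with positive derivative.
Let \(\theta=\Theta(\max\{-\delta,\min\{d,\delta\}\})\).
This function is Lipschitz, and \(\mu(\{\theta<m'\})=m'\) for \(m'\) in a neighborhood \(U\) of \(m\).

If \(h\) is as in the statement, nonincreasing, and \(h'\) is supported in \(U\), then \(h(\theta)^\sharp=h(\sigma)\).
Hence \(h(\sigma)\in\cS_p\) and \(\cE(h(\sigma))\le c\int|h'|^p\).
A general \(h\) is a finite linear combination of such functions.
The estimate shows that the image of \(|\nabla\sigma|^p\mu\) under \(\sigma\) has a locally bounded density \(I^p\).

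\textit{Step 2: Lower bound.}
Let \(0<a<b<m_0\).
Choose a smooth connected open set, compactly contained in \(X\), which meets both \(\{\sigma<a\}\) and \(\{\sigma>b\}\) in positive measure.
Let \(k\) be nonincreasing with \(k(\sigma)\in\cS_p\), and let \(a\le m<m'\le b\).
The Poincar\'e inequality on that set, applied to the truncation of \(k(\sigma)\) between \(k(m')\) and \(k(m)\), gives
\[
k(m)-k(m')\le c\int_{\{m<\sigma<m'\}}|\nabla(k(\sigma))|\dd\mu,
\]
with \(c\) independent of \(k,m,m'\).
Taking \(k\) of slope \(-1\) on \([a,b]\) and using H\"older's inequality, we find \(I\ge1/c\) a.e.\ on \([a,b]\).
Taking \(k=u^*\), we obtain the absolute continuity of \(u^*\).

Finally, \(u^*\) is differentiable at \(\sigma(x)\) for a.e.\ \(x\).
The formula for \(\nabla u^\sharp\) follows from the chain rule for approximate gradients.
\end{proof}

Let \(m_*=m_0/2\) if \(m_0<\infty\), and \(m_*=1\) otherwise.
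We set
\[
\Lambda(m)=\int_m^{m_*}\frac{\mathrm{d}v}{I(v)},\qquad s_+=\Lambda(0^+),\qquad s_-=\Lambda(m_0^-).
\]
Then \(\Lambda\) is a decreasing, locally bi-Lipschitz map of \((0,m_0)\) onto \((s_-,s_+)\).
We let \(V=\Lambda^{-1}\) and \(\rho=I\circ V=-V'\).

\begin{proposition}[First variation]\label{prop:variation}
The function \(\Lambda(\sigma)\) agrees a.e.\ with a function \(\varphi\) that is \(1\)-Lipschitz for \(d_X\).
It satisfies \(|\nabla\varphi|=1\) a.e.\ and \(\mu(\{\varphi>s\})=V(s)\).
If \(\eta\in\cS_p\) vanishes outside \(\{s_1\le\varphi\le s_2\}\), where \(s_-<s_1<s_2<s_+\), then
\begin{equation}\label{eq:div}
\int_X\langle\nabla\varphi,\nabla\eta\rangle\,\frac{\mathrm{d}\mu}{\rho(\varphi)}=0.
\end{equation}
\end{proposition}

\begin{proof}
Let \(Y=I(\sigma)^{-p}|\nabla\sigma|^{p-2}\nabla\sigma\).

\textit{Step 1: The Euler--Lagrange equation.}
We claim that
\begin{equation}\label{eq:EL}
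\int_X\bigl(\psi(\sigma)\langle Y,\nabla\eta\rangle+\psi'(\sigma)\eta\bigr)\dd\mu=0
\qquad\text{for all }\psi\in C^2_c((0,m_0)),\ \eta\in\cS_p.
\end{equation}
By linearity, we may assume that \(\psi>0\) on an interval \((a,b)\) and \(\psi=0\) elsewhere.
Let
\[
h(m)=\int_m^{m_0}(\psi/I^p)^{1/(p-1)},\qquad u_\varepsilon=h(\sigma)+\varepsilon\eta\in\cS_p.
\]
Then \(u_0^*=h\) and \(|\nabla u_0|^{p-2}\nabla u_0=-\psi(\sigma)Y\).
Put \(R_\varepsilon(m)=\int_0^m(u_\varepsilon^*-h)\).
By \((\mathrm{PS}_p)\), convexity of \(|\cdot|^p\), Lemma~\ref{lem:1d} and two integrations by parts,
\begin{equation}\label{eq:convexity}
\cE(u_\varepsilon)-\cE(u_0)\ge\cE(u_\varepsilon^\sharp)-\cE(u_0)\ge-p\int\psi\,(u_\varepsilon^*-h)'\dd m=-p\int_a^b\psi''R_\varepsilon\dd m.
\end{equation}
For \(m\in(a,b)\) and \(t=h(m)>0\), we have
\[
\int_{E_m}u_\varepsilon\dd\mu\le\int_0^mu_\varepsilon^*\le tm+\int_X(|u_\varepsilon|-t)_+\dd\mu.
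\]
Here \(\{u_0>t\}=E_m\), and \(\{u_0=t\}\) is negligible.
So both bounds equal \(\int_0^mh\) at \(\varepsilon=0\), and both have derivative \(\int_{E_m}\eta\dd\mu\) there.
Thus \(R_\varepsilon(m)/\varepsilon\to\int_{E_m}\eta\dd\mu\), and \(|R_\varepsilon(m)|\le|\varepsilon|m\|\eta\|_\infty\).
Dividing~\eqref{eq:convexity} by \(\varepsilon\) and letting \(\varepsilon\to0^\pm\), we get
\[
\int_X\psi(\sigma)\langle Y,\nabla\eta\rangle\dd\mu=\int\psi''(m)\int_{E_m}\eta\dd\mu\dd m=-\int_X\psi'(\sigma)\eta\dd\mu.
\]

\textit{Step 2: The eikonal equation.}
Let \(\chi\in C^2_c((0,m_0))\) and \(\eta\in C_c^\infty(X)\).
We write~\eqref{eq:EL} for the pairs \((\psi,\chi(\sigma)\eta)\) and \((\psi\chi,\eta)\), and subtract:
\[
\int_X(\psi\chi')(\sigma)\bigl(\langle Y,\nabla\sigma\rangle-1\bigr)\eta\dd\mu=0.
\]
As \(\psi,\chi,\eta\) are arbitrary, \(\langle Y,\nabla\sigma\rangle=1\), that is, \(|\nabla\sigma|=I(\sigma)\) a.e.
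The truncations of \(\Lambda(\sigma)\) therefore have gradient bounded by \(1\), which gives \(\varphi\).
Moreover, \(Y=-\nabla\varphi/\rho(\varphi)\).
Choosing \(\psi=1\) near \([V(s_2),V(s_1)]\) in~\eqref{eq:EL} gives~\eqref{eq:div}.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let \(A\subset A'\subset X\) be Borel sets with \(\mu(A)>0\), \(\mu(A')<m_0\) and \(d_X(A,X\setminus A')\ge r>0\).
Then
\begin{equation}\label{eq:comparison}
\Lambda(\mu(A))\ge\Lambda(\mu(A'))+r.
\end{equation}
\end{lemma}

\begin{proof}
Let \(u=(r-d_X(\cdot,A))_+\in\cS_p\) and \(k=u^*\).
For \(m<m'\), we apply \((\mathrm{PS}_p)\) to \(\min\{(u-k(m'))_+,k(m)-k(m')\}\).
Since \(|\nabla u|\le1\),
\[
\int_m^{m'}|k'|^pI^p\le\mu(\{k(m')<u<k(m)\})\le m'-m.
\]
Hence \(|k'|\le1/I\) a.e.
The continuous function \(k\) equals \(r\) at \(\mu(A)\) and \(0\) at \(\mu(A')\), and the claim follows by integration.
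\end{proof}

We write \(\Xr=\{x\in X:s_-<\varphi(x)<s_+\}\).

\begin{lemma}[Parallel sets]\label{lem:parallel}
Let \(x\in\Xr\) and \(s\in(s_-,s_+)\).
Then \(d_X(x,\{\varphi>s\})=s-\varphi(x)\) if \(\varphi(x)<s\), and \(d_X(x,\{\varphi\le s\})=\varphi(x)-s\) if \(\varphi(x)>s\).
If \(m_0<\infty\), then \(s_-=-s_+\) and \(\rho\) is even.
\end{lemma}

\begin{proof}
The lower bounds hold because \(\varphi\) is \(1\)-Lipschitz.
For \(0<r<s-s_-\), take \(A=\{\varphi>s\}\) and \(A'=\{d_X(\cdot,A)<r\}\subset\{\varphi>s-r\}\).
By~\eqref{eq:comparison}, \(\mu(A')\ge V(s-r)\), so \(A'\) is dense in the open set \(\{\varphi>s-r\}\).
This gives the first identity.

For \(0<r<s_+-s\), take \(A'=\{\varphi>s\}\) and \(A=\{d_X(\cdot,X\setminus A')>r\}\supset\{\varphi>s+r\}\).
Then \(\mu(A)\le V(s+r)\), so the open set \(A\cap\{\varphi<s+r\}\) is empty.
This gives the second identity.

If \(m_0<\infty\), we apply~\eqref{eq:comparison} to two sublevel sets of \(\varphi\) and obtain
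\[
\int_{m_0-m'}^{m_0-m}\frac1I\ge\int_m^{m'}\frac1I\qquad\text{for }0<m<m'<m_0.
\]
Exchanging the two intervals gives equality, so \(\Lambda(m_0-m)=-\Lambda(m)\).
\end{proof}

\section{Lines of steepest ascent}\label{sec:lines}

From now on we also assume~\ref{hp:H}.
Then \(\varphi\) extends to a locally Lipschitz function on \(\overline X\).
We let \(F_\pm=\{z\in\overline X:\varphi(z)=s_\pm\}\), which is empty if \(s_\pm\) is infinite, and \(\cB_r(z)=\{x\in X:d_X(x,z)<r\}\).

\subsection{The extremal sets}

\begin{lemma}\label{lem:extremal}
If \(s_+<\infty\), then
\begin{equation}\label{eq:balls}
\mu(\cB_r(z))\ge V(s_+-r)\qquad\text{for all }z\in\overline X,\ 0<r<s_+-s_-.
\end{equation}
The set \(F_+\) has at most one point, and so does \(F_-\) if \(m_0<\infty\).
If \(m_0=\infty\), then \(\mu(\cB_\delta(z))=\infty\) for all \(z\in F_-\) and \(\delta>0\); in particular, \(F_-\subset\partial X\).
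In all cases, \(\Xr\) is connected.
\end{lemma}

\begin{proof}
To prove~\eqref{eq:balls} we may assume \(\mu(\cB_r(z))<m_0\).
We apply~\eqref{eq:comparison} to \(\cB_\varepsilon(z)\subset\cB_r(z)\), use \(\Lambda<s_+\), and let \(\varepsilon\to0\).
If \(F_+\) had two points, then for small \(r\) the set \(\{\varphi>s_+-r\}\) would contain two disjoint balls, each of measure at least its own.
This is impossible.

Let \(z\in F_-\), and let \(r\) be small, with \(\mu(\cB_{2r}(z))<\infty\).
For \(0<\varepsilon<r\), set
\[
A=\{\varphi>s_-+r+\varepsilon\}\cup\cB_r(z),\qquad A'=\{\varphi>s_-+\varepsilon\}\cup\cB_{2r}(z).
\]
We have \(\mu(A')<m_0\) if \(m_0=\infty\).
The same is true if \(F_-\) has a second point \(z'\) with \(d_X(z,z')>4r\), since then \(A'\) misses \(\cB_\varepsilon(z')\).
In either case,~\eqref{eq:comparison} and \(\Lambda>s_-\) give \(\mu(A)\le V(s_-+r)\).
But \(\cB_r(z)\subset\{\varphi<s_-+r\}\), so \(\mu(A)\to V(s_-+r)+\mu(\cB_r(z))\) as \(\varepsilon\to0\), a contradiction.

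Finally, \(\Xr\) is \(X\) with at most two points removed, and \(N\ge2\).
\end{proof}

\subsection{Regularity and curvature}
A curve \(\gamma\colon(s_-,s_+)\to\overline X\) is \emph{calibrated} if it is \(1\)-Lipschitz for \(d_X\) and \(\varphi(\gamma(s))=s\) for all \(s\).
Every \(x\in\Xr\) lies on a calibrated curve.
Indeed, by Lemma~\ref{lem:parallel}, \(\varphi\) varies at unit speed along shortest paths from \(x\) to the closures of \(\{\varphi>s\}\) and \(\{\varphi\le s\}\).
We let \(s\to s_\pm\) and use the Arzel\`a--Ascoli theorem.
Inside \(X\), where \(d_X\) is locally Euclidean, calibrated curves are straight.

\begin{lemma}\label{lem:jacobian}
The function \(\varphi\) is of class \(C^{1,1}_{\mathrm{loc}}\) on \(\Xr\), and the integral curves of \(\n=\nabla\varphi\) are straight.
The function \(\rho\) has a continuous positive representative.
There are continuous functions \(\kappa_1\le\dots\le\kappa_{N-1}\) on \(\Xr\) that are the principal curvatures at \(\cH^{N-1}\)-a.e.\ point of each level set.
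With \(J(x,t)=\prod_i(1+t\kappa_i(x))\), we have
\begin{equation}\label{eq:J}
\frac{e^{W(x+t\n(x))}}{\rho(\varphi(x)+t)}\,J(x,t)=\frac{e^{W(x)}}{\rho(\varphi(x))}
\end{equation}
whenever the segment from \(x\) to \(x+t\n(x)\) lies in \(\Xr\).
\end{lemma}

\begin{proof}
\textit{Step 1: Regularity.}
This argument is standard in mass transport, see~\cite{EG99}.
For \(x\) near a given point of \(\Xr\) and a fixed small \(\delta\), the calibrated curve through \(x\) provides a unit vector \(\xi\) with \(\varphi(x\pm\delta\xi)=\varphi(x)\pm\delta\).
For nearby \(y\),
\[
\delta-|y-x-\delta\xi|\le\varphi(y)-\varphi(x)\le|y-x+\delta\xi|-\delta.
\]
Hence \(|\varphi(y)-\varphi(x)-\langle\xi,y-x\rangle|\le|y-x|^2/(2\delta)\).
So \(\varphi\) is locally \(C^{1,1}\) and \(\xi=\n(x)\).
In \(\Xr\), the calibrated curves are thus the integral curves of the locally Lipschitz field \(\n\).

\textit{Step 2: The Jacobian.}
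Let \(D\) be a small open piece of a level set \(\{\varphi=s\}\).
For small \(\delta\), the map \(Q(y,t)=y+t\n(y)\) is bi-Lipschitz from \(D\times(-\delta,\delta)\) onto an open subset of \(\Xr\).
For a.e.\ \(y\), its Jacobian is \(\prod_i(1+t\kappa_i(y))>0\), where the \(\kappa_i(y)\) are the principal curvatures of \(D\).
We test~\eqref{eq:div} with \(\eta(Q(y,t))=\eta_1(y)\eta_2(t)\), for compactly supported Lipschitz \(\eta_1,\eta_2\).
It follows that, for a.e.\ \(y\),
\[
t\longmapsto\frac{e^{W(Q(y,t))}}{\rho(s+t)}\prod_i(1+t\kappa_i(y))
\]
is a.e.\ constant.
One such \(y\) shows that \(\rho\) has a continuous positive representative near \(s\); we use it from now on.

Consider the continuous function
\[
\tilde J(y,t)=\frac{\rho(\varphi(y)+t)}{\rho(\varphi(y))}\,e^{W(y)-W(y+t\n(y))}.
\]
It equals \(\prod_i(1+t\kappa_i(y))\) for a.e.\ \(y\in D\) and all \(|t|<\delta\).
The curvatures are locally bounded, so by density \(\tilde J(y,\cdot)\) has this form near \(t=0\) for every \(y\in\Xr\).
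This defines the \(\kappa_i\) everywhere.
Since \(\tilde J(y,t+t')=\tilde J(y,t)\tilde J(y+t\n(y),t')\), the function \(\tilde J(y,\cdot)\) is locally a polynomial along the whole integral curve, hence a single polynomial.
This is~\eqref{eq:J}.
By interpolation at \(N\) fixed small values of \(t\), the coefficients of this polynomial are continuous in \(y\).
Therefore so are the ordered \(\kappa_i\).
\end{proof}

Since \(D^2\varphi\,\n=0\), the eigenvalues of \(D^2\varphi\) are \(0,\kappa_1,\dots,\kappa_{N-1}\) a.e.\ in \(\Xr\).

\subsection{The lines do not leave the domain}
We call the maximal integral curves of \(\n\) in \(\Xr\) \emph{rays}.
If \(X\) is convex, the next proposition is immediate: a calibrated curve is then an open segment in \(\overline X\) that meets \(X\), so it lies in \(X\).
In general, calibrated curves could bend along \(\partial X\).

\begin{proposition}\label{prop:sweep}
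Along every ray, \(\varphi\) takes all values in \((s_-,s_+)\).
\end{proposition}

\begin{proof}
We treat the forward direction; the other one is symmetric.
Let \(\ell(x)\in(0,\infty]\) be the length of the ray beyond \(x\), and let \(\tau=\varphi+\ell\le s_+\).
If \(\tau(x)<s_+\), the ray ends at the point \(e(x)=x+\ell(x)\n(x)\in\partial X\).
Let \(t_f(x)\in(0,\infty]\) be the first positive zero of \(J(x,\cdot)\).
It is continuous in \(x\), since \(1/t_f=\max\{0,-\kappa_1\}\).
By~\eqref{eq:J}, \(\ell\le t_f\).
We write \(Q(y,t)=y+t\n(y)\).

\textit{Step 1: Endpoints that are not reentrant.}
Suppose that \(s=\tau(x)<s_+\) and that \(z=e(x)\) satisfies~\eqref{eq:nonreentrant}.
Let \(\gamma\) be any calibrated curve through \(z\), for instance the one through \(x\).
As \(h\to0^+\),
\[
2h\le d_X\bigl(\gamma(s+h),z-h\n(x)\bigr)=|\gamma(s+h)-z+h\n(x)|+o(h).
\]
Since \(|\gamma(s+h)-z|\le h\), this forces \(\gamma(s+h)=z+h\n(x)+o(h)\).
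Consequently, only one ray ends at \(z\).
If \(\partial X\) has a tangent plane at \(z\), then \(\n(x)\) is tangent to it, because both \(z-h\n(x)\) and \(\gamma(s+h)\) lie in \(\overline X\).

\textit{Step 2: We have \(\ell=\min\{t_f,s_+-\varphi\}\).}
Suppose that \(\ell(x)<T<\min\{t_f(x),s_+-\varphi(x)\}\).
Choose \(\lambda\in(0,1/T)\) with \(\kappa_1(x)>-\lambda\).
By continuity of \(\kappa_1\), we have \(D^2\varphi\ge-\lambda\) a.e.\ near \(x\).
Let \(D\) be a small neighborhood of \(x\) in its level set.
For \(y,y'\in D\),
\[
\langle\n(y)-\n(y'),y-y'\rangle\ge-\lambda|y-y'|^2,
\]
while \(\langle y-y',\n(y')\rangle\) and \(\langle\n(y)-\n(y'),\n(y')\rangle\) are \(O(|y-y'|^2)\).
Let \(\Delta=Q(y,t)-Q(y',t')\), with \(t,t'\in[0,T]\).
Multiplying \(\Delta\) by \(\n(y')\) and by \(y-y'\), we find
\[
|t-t'|\le|\Delta|+c|y-y'|^2,\qquad(1-\lambda T)|y-y'|\le|\Delta|+c|t-t'||y-y'|.
\]
So, if \(D\) is small, \(Q\) is bi-Lipschitz on \(D\times[0,T]\).
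The set \(O=Q(D\times(0,T))\) is open by invariance of domain, and the projection \(\Pi\colon O\to D\), \(\Pi(Q(y,t))=y\), is Lipschitz.

Let \(Z=\{e(y):y\in D,\ \ell(y)<T\}\subset O\cap\partial X\).
At \(\cH^{N-1}\)-a.e.\ point \(z=e(y)\) of \(Z\), the boundary has a tangent plane and \(\Pi|_{\partial X}\) is differentiable.
By Step~1, there are boundary points of the form \(z+h\n(y)+o(h)\).
Since \(\Pi\) is Lipschitz and \(\Pi(z+h\n(y))=y\), the differential of \(\Pi|_{\partial X}\) at \(z\) annihilates \(\n(y)\).
By the area formula, \(\cH^{N-1}(\Pi(Z))=0\).
Thus \(\ell\ge T\) a.e.\ on \(D\), and \(O\subset\overline X\).
As \(O\) is open, \(O\subset X\), which contradicts \(e(x)\in O\).

In particular, \(\ell\) and \(\tau\) are continuous, with values in the extended reals.

\textit{Step 3: If \(\tau(x)<s_+\), then \(z=e(x)\in S\).}
By Step~2, \(J(x,t)\le c(\ell(x)-t)\) for \(0\le t<\ell(x)\).
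By~\eqref{eq:J}, \(e^W\ge c'/|\cdot-z|\) along the ray, with \(c'>0\).
It remains to show that \(z\) is reentrant, so suppose it is not.

Let \(D\) be a compact neighborhood of \(x\) in its level set on which \(\tau<s_+\), and let \(\partial D\) be its relative boundary.
The tube \(\mathcal T=\{Q(y,t):y\in D,\ 0\le t<\ell(y)\}\) is relatively closed in \(X\), because \(\ell\) is continuous.
Its boundary relative to \(X\) is contained in the compact set
\[
D\cup\{Q(y,t):y\in\partial D,\ 0\le t\le\ell(y)\}.
\]
By Step~1, this set does not contain \(z\).
Choose an open neighborhood \(O\) of \(z\) that misses it and such that \(O\cap X\) is connected.
Since \(O\cap X\) meets \(\mathcal T\), it is contained in \(\mathcal T\).

Take \(\eta\in C_c^\infty(O)\), with \(\eta\ge0\) and \(\eta(z)>0\).
On \(\mathcal T\), the values of \(\varphi\) stay in a compact subinterval of \((s_-,s_+)\).
So \(\mu(\mathcal T)<\infty\), and \(\eta|_X\) is admissible in~\eqref{eq:div}.
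By the area formula and~\eqref{eq:J},
\begin{align*}
0&=\int_D\frac{e^{W(y)}}{\rho(\varphi(x))}\int_0^{\ell(y)}\frac{\mathrm{d}}{\mathrm{d}t}\eta(Q(y,t))\dd t\dd\cH^{N-1}(y)\\
&=\int_D\frac{e^{W(y)}}{\rho(\varphi(x))}\,\eta(e(y))\dd\cH^{N-1}(y)>0,
\end{align*}
a contradiction.

\textit{Step 4: Conclusion.}
By Step~3, \(\tau\) takes values in \(\varphi(S)\cup\{s_+\}\).
The set \(\varphi(S)\) is negligible in \(\R\), by~\ref{hp:H} and the local Lipschitz continuity of \(\varphi\).
As \(\tau\) is continuous and \(\Xr\) is connected, \(\tau\) is constant.
Since \(\tau>\varphi\) on \(\Xr\), the constant is \(s_+\).
\end{proof}

\section{Classification}\label{sec:class}

\subsection{Proof of the Main Theorem: necessity}
Fix \(s_0\in(s_-,s_+)\) and let \(M=\{x\in X:\varphi(x)=s_0\}\).
By Proposition~\ref{prop:sweep}, \(P(x,s)=x+(s-s_0)\n(x)\) is a bijection of \(M\times(s_-,s_+)\) onto \(\Xr\).
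It is locally Lipschitz, and so is its inverse \(y\mapsto(y-(\varphi(y)-s_0)\n(y),\varphi(y))\).
In particular, \(M\) is connected.
By~\eqref{eq:J} and the area formula,
\begin{equation}\label{eq:product}
\mu=P_\#(\nu\otimes\rho(s)\dd s),\qquad\nu=\rho(s_0)^{-1}e^W\cH^{N-1}|_M.
\end{equation}
Here \(\nu(M)=1\), because \(\mu(\{\varphi>s\})=\int_s^{s_+}\rho\).
In each case below, the stated form of \(e^W\) is~\eqref{eq:J}.

\medskip
\textit{Case 1: \(s_-=-\infty\) and \(s_+=\infty\).}
Here \(X=\Xr\), and \(J(x,t)>0\) for all \(t\in\R\).
So all the \(\kappa_i\) vanish, \(D^2\varphi=0\) a.e., and \(\varphi\) is affine.
The rays are parallel lines, and (a) holds.

\medskip
\textit{Case 2: \(s_->-\infty\) and \(s_+=\infty\).}
By Lemma~\ref{lem:parallel}, \(m_0=\infty\), so \(X=\Xr\) by Lemma~\ref{lem:extremal}.
As \(J(x,t)>0\) for all \(t>0\), we have \(\kappa_i\ge0\).
Adding a constant to \(\varphi\) so that \(s_-=0\), and choosing \(s_0=1\), we obtain (c).

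\medskip
\textit{Case 3: \(s_+<\infty\).}
Every ray ends at a point of \(F_+\).
By Lemma~\ref{lem:extremal}, this is a single point, which we take as the origin.
Therefore \(\varphi=s_+-|x|\), and
\[
\Xr=\{r\xi:0<r<R,\ \xi\in\Sigma\},\qquad R=s_+-s_-,
\]
with \(\Sigma\subset\mathbb{S}^{N-1}\) open and connected.
If \(m_0\) were finite, then \(R<\infty\) by Lemma~\ref{lem:parallel}, and \(F_-\) would contain \(R\Sigma\), against Lemma~\ref{lem:extremal}.
So \(m_0=\infty\) and \(X\subset\Xr\cup\{0\}\).
As \(X\) is the interior of \(\overline X\), the origin belongs to \(X\) exactly when \(\Sigma=\mathbb{S}^{N-1}\).
Thus \(X=C\cap B_R(0)\) for an open cone \(C\).

It remains to bound the diameter of \(\Sigma\).
Let \(\theta=\min\{d_\Sigma,\pi\}\), where \(d_\Sigma\) is the intrinsic distance of \(\Sigma\).
For \(\xi\in\Sigma\), the function \(x\mapsto|x|\cos\theta(\xi,x/|x|)\) has gradient of length at most \(1\).
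Hence
\[
d_X(t\xi,\varepsilon\xi_0)\ge t-\varepsilon\cos\theta(\xi,\xi_0)\qquad\text{for all }\xi,\xi_0\in\Sigma.
\]
Let \(v(r)=V(s_+-r)\), which is \(C^1\) with \(v'>0\), and regard \(\nu\) as a measure on \(\Sigma\).
By~\eqref{eq:balls} and~\eqref{eq:product}, for \(0<r<R\) and small \(\varepsilon>0\),
\[
v(r)\le\mu(\cB_r(\varepsilon\xi_0))\le\int_\Sigma v\bigl(r+\varepsilon\cos\theta(\xi,\xi_0)\bigr)\dd\nu(\xi).
\]
Differentiating at \(\varepsilon=0\) gives \(\int_\Sigma\cos\theta(\cdot,\xi_0)\dd\nu\ge0\) for every \(\xi_0\in\Sigma\).
Suppose that \(d_\Sigma(\xi_0,\xi_1)>\pi\).
Then \(\theta(\xi,\xi_0)+\theta(\xi,\xi_1)>\pi\) for \(\xi\ne\xi_0,\xi_1\), so the sum of the two cosines is negative \(\nu\)-a.e.
This is a contradiction, and (b) holds.

\medskip
In Cases 2 and 3 we found \(m_0=\infty\).
So a finite measure falls under Case~1, and \(\rho\) is then even by Lemma~\ref{lem:parallel}.\qed

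\subsection{Proof of the Corollary}
Sufficiency follows from the converse part of the Main Theorem, proved in Section~\ref{sec:examples}: the third family is the instance \(M=(C\cap\mathbb{S}^{n-1})\times\omega\) of alternative (c).
For necessity, only Case~2 needs further analysis.
We normalize \(s_-=0\).

Since \(D^2\varphi\ge0\) and \(X\) is convex, \(\varphi\) is convex on \(\overline X\).
So \(K=F_-\) is a closed convex subset of \(\partial X\).
As \(\varphi\) is \(1\)-Lipschitz and every ray starts on \(K\), we have \(\varphi=\dist(\cdot,K)\).
Choose coordinates \((y,z)\in\R^n\times\R^{N-n}\) in which \(K=\{0\}\times K'\), where \(K'\) has nonempty interior in \(\R^{N-n}\).
We have \(n\ge1\) because \(K\subset\partial X\), and
\[
\varphi^2=|y|^2+\dist(z,K')^2.
\]
The Laplacian of \(\varphi^2/2\) agrees a.e.\ with the continuous function \(q=1+\varphi\sum_i\kappa_i\).
On the open set \(X\cap\{z\in\operatorname{int}K'\}\), which is nonempty since \(K\subset\overline X\), we have \(q=n\).
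On the open set \(X\cap\{z\notin K'\}\) we have \(q\ge n+1\), since \(\dist(\cdot,K')\) is convex with unit gradient there.
The union of these two sets is dense in the connected set \(X\), so the second one is empty.
Hence \(\varphi=|y|\), and by Proposition~\ref{prop:sweep} \(X\) is invariant under \((y,z)\mapsto(ty,z)\) for all \(t>0\).

Finally, let \((y,z),(y',z')\in X\).
For small \(t>0\), write \(z'=tz+(1-t)z''\), so that \((y',z'')\in X\) and hence \((0,z'')\in\overline X\).
Then
\[
(y,z')=t(y/t,z)+(1-t)(0,z'')\in X.
\]
Thus \(X=C\times\omega\), and \(0\notin C\) because \(\varphi>0\) on \(X\).\qed

\section{Examples of each alternative}\label{sec:examples}

By Lemma~\ref{lem:suff}, the converse amounts to finding densities that satisfy~\eqref{eq:iso}.
The next lemma is a version of the vertical area argument of~\cite{CJQW08,DHHT12} and Howe~\cite{How15}; compare also the calibration in~\cite[Sect.~5]{BS26b}.

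\begin{lemma}[Slicing]\label{lem:slicing}
Let \(P\) be a locally bi-Lipschitz homeomorphism of \(M\times(s_-,s_+)\) onto \(X\), or onto \(X\) minus a point, with \(|\partial_sP|=1\).
Let \(\mu=P_\#(\nu\otimes\rho\dd s)\), where \(\nu\) is a probability measure, and let \(\rho,V,I\) be as in Lemma~\ref{lem:suff}, with \(m_0=\infty\).
If \(I_1\le I\) is convex and nondecreasing, with \(I_1(0)=0\), then~\eqref{eq:iso} holds with \(I_1\) in place of \(I\).
\end{lemma}

\begin{proof}
For \(\nu\)-a.e.\ \(x\), the function \(u_x=u(P(x,\cdot))\) is locally absolutely continuous, \(|u_x'|\le|\nabla u|\circ P\), and \(g_t(x)=\int_{\{u_x>t\}}\rho\) is finite for all \(t>0\).
If \(g_t(x)>0\), there is \(s\) with \(u_x(s)=t\) and \(V(s)\ge g_t(x)\).
Indeed, we can take \(s=\inf\{u_x>t\}\) if this exceeds \(s_-\).
Otherwise the level \(t\) is attained arbitrarily close to \(s_-\), because \(\rho\) is not integrable there.
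By the one-dimensional area formula,
\[
\int|u_x'|\rho\dd s=\int_0^\infty\sum_{u_x(s)=t}\rho(s)\dd t\ge\int_0^\infty I_1(g_t(x))\dd t.
\]
We integrate in \(x\) and apply Jensen's inequality, using \(\int g_t\dd\nu=\mu(\{u>t\})\).
\end{proof}

\subsection{Proof of the Main Theorem: sufficiency}
\textit{Alternatives \textup{(a)} and \textup{(c)}.}
Let \(\nu\) be a probability measure with a continuous positive density \(a\) on \(\omega\) or on \(M\), respectively.
In (a), we take \(e^W=a(x')e^{-x_N}\), so that \(I(m)=m\).
In (c), the Jacobian of \(P\) is \(\prod_i(1+(s-1)\kappa_i)\).
It is continuous, and it does not vanish because \(P\) is locally bi-Lipschitz.
We take \(W\) as in the statement, with \(\alpha(s)=s^{-2}\), so that \(I(m)=m^2\).
Since \(\partial_sP=\n\) and the tangential derivatives of \(P\) are orthogonal to \(\n\), we have \(|\nabla\varphi|=1\) a.e.
In both cases \(I\) is convex, and Lemma~\ref{lem:slicing} gives~\eqref{eq:iso}.

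\textit{Finite measure.}
If \(\omega\) is convex, let \(\mu\) be the normalized restriction of the standard Gaussian measure to \(X=\omega\times\R\).
Then \(I\) is the Gaussian isoperimetric profile.
By the Bakry--Ledoux theorem~\cite{BL96}, in the form of~\cite{Bob02}, every probability measure with a log-concave density relative to the standard Gaussian satisfies the Gaussian isoperimetric inequality.
This gives~\eqref{eq:iso} for Lipschitz \(u\).
As \(X\) is convex, Lipschitz functions are dense in \(W^{1,1}(X,\mu)\), and Fatou's lemma gives~\eqref{eq:iso} in general.

\textit{Alternative \textup{(b)}.}
Let \(c=|C\cap B_1(0)|\) and \(I_0(m)=Nc^{1/N}m^{1-1/N}\).
The isoperimetric inequality in open convex cones~\cite{LP90,CROS16} states that a set of finite volume \(m\) has relative perimeter at least \(I_0(m)\).
By the coarea formula,~\eqref{eq:iso} holds in \(C\) for the Lebesgue measure, with profile \(I_0\).
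This settles the case \(R=\infty\).

By scaling, it is now enough to treat one finite value of \(R\).
Let
\[
I(m)=\max\{I_0(m),m^2\},\qquad r(m)=\int_0^m\frac{\mathrm{d}v}{I(v)},\qquad R=r(\infty)<\infty.
\]
The map \(T(x)=r(c|x|^N)\,x/|x|\) is the identity near the origin, and it is a \(C^1\) diffeomorphism of \(C\) onto \(X=C\cap B_R(0)\).
Since \(I\ge I_0\), its radial and tangential stretching factors are at most \(1\).
The measure \(\mu=T_\#(\mathcal{L}^N|_C)\) has a continuous positive radial density.
As \(\mu(X\cap B_{r(m)}(0))=m\), the profile associated with \(\varphi=-|x|\) is \(I\).

Applying the inequality in \(C\) to \(u\circ T\) gives~\eqref{eq:iso} on \(X\) with \(I_0\).
Lemma~\ref{lem:slicing} gives it with \(m^2\).
Given \(u\), choose \(t_1\ge0\) such that \(I(\mu(\{u>t\}))\) is given by \(m^2\) for \(t<t_1\) and by \(I_0\) for \(t>t_1\).
Adding the two inequalities for \(\min\{u,t_1\}\) and \((u-t_1)_+\) yields~\eqref{eq:iso} with \(I\).\qed

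\begin{example}[A spiral]
Alternative (c) contains more than the exteriors of convex bodies found in~\cite{BS26b}.
For \(0<\theta_0<2\pi\), let
\[
X=\{(s+\theta+1+i)e^{i\theta}:0<\theta<\theta_0,\ s>0\}\subset\mathbb{C},\qquad\varphi=s.
\]
This is a piecewise smooth Lipschitz domain of type (c).
The rays lie on lines tangent to the unit circle, and the level sets are arcs of involutes.
Take two points with \(s+\theta=7\), one with \(\theta\) near \(0\) and one with \(\theta\) near \(\theta_0\).
If \(\theta_0\) is close to \(2\pi\), they are close to each other, while their values of \(\varphi\) differ by almost \(2\pi\).
So \(\varphi\) is not the Euclidean distance from any set.
\end{example}

\begin{remark}[On the assumptions]\label{rem:sharp}
The Main Theorem fails for \(p=1\).
For the Lebesgue measure on \(\R^N\), the rearrangement along the nested balls \(B_r(re_1/2)\), \(r>0\), satisfies \((\mathrm{PS}_1)\), by the coarea formula and the isoperimetric inequality; these balls are not concentric.

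Some regularity of \(\partial X\) is needed for the description of \(X\), since removing a point from \(\R^N\) does not change \(\cS_p\) for the Lebesgue measure.

Finally, if \(X\) is convex, the necessity part remains true when \((\mathrm{PS}_p)\) is replaced by the requirement that every Lipschitz \(u\in\cS_p\) has a Lipschitz symmetrization satisfying~\eqref{eq:PS}.
Indeed, all the test functions used above are then Lipschitz.
\end{remark}

\end{document}
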